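\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\dif}{\mathrm{d}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\Om}{\Omega}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Harmonic morphisms with umbilical fibres\\ on Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\thispagestyle{empty}

\section*{Abstract}
\begin{quote}
{\footnotesize
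We show that if a harmonic morphism from an Einstein manifold of dimension at least five has totally umbilical fibres, of any dimension, then either the fibres form a Riemannian foliation or they are totally geodesic. For one-dimensional fibres, which are always umbilical, this is a theorem of R.~Pantilie and J.C.~Wood. Only a part of the Einstein condition is needed. Ricci-flat examples show that, for fibres of any dimension greater than one, umbilicity cannot be omitted.}
\end{quote}

\section*{Introduction}

A harmonic morphism is a map between Riemannian manifolds under which local harmonic functions pull back to harmonic functions. B.~Fuglede \cite{Fug} and T.~Ishihara \cite{Ish} identified these maps as the horizontally weakly conformal harmonic maps; the standard reference is \cite{BaiWoo}. A foliation is said to \emph{produce harmonic morphisms} if, locally, its leaves are the fibres of submersive harmonic morphisms.

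The classification theory is most complete when the fibres are curves. R.L.~Bryant \cite{Bry} showed that, on a space of constant curvature of dimension at least four, a one-dimensional foliation which produces harmonic morphisms is either locally generated by Killing vector fields, or is the foliation by geodesics of a local warped product. R.~Pantilie and J.C.~Wood \cite{PanWoo} reached the same conclusion on all Einstein manifolds of dimension at least five. On Einstein four-manifolds there is a third type \cite{Pan-4to3}, \cite{PanWoo-exm}. Later classifications, on self-dual four-manifolds \cite{PanWoo-sd} and on conformally-flat manifolds \cite{Pan-cf}, again concern one-dimensional fibres. For fibres of higher dimension there are rigidity results on space forms, such as \cite{KasWas} and \cite{Gud}, in which the fibres are assumed to be totally geodesic.

Every curve is a totally umbilical submanifold, and it is this property which allows the theorem of \cite{PanWoo} to be extended. The two types then take the following form.

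{\bf Type 1}. Riemannian foliations; the gradient of the dilation is horizontal.

{\bf Type 2}. Totally geodesic foliations; in codimension other than two, the gradient of the dilation is vertical.

We prove (Theorem \ref{thm:main}) that \emph{on an Einstein manifold, any umbilical foliation of dimension $k$ and codimension $n$ which produces harmonic morphisms is of type 1 or of type 2, unless $(k,n)=(1,1)$ or $(1,3)$.} Both exceptions do occur. No completeness is assumed, and nothing is assumed about the codomain or the horizontal distribution. Moreover, on a real-analytic manifold it is enough that the Ricci endomorphism act by a scalar function on each of the vertical and horizontal distributions. Thus the curvature hypothesis of \cite{PanWoo} is weakened even when $k=1$.

One might hope to dispense with umbilicity. Composing maps of the two types shows that the conclusion would then have to be relaxed, and the natural replacement is that the foliation is homothetic. We show (Theorem \ref{thm:nonumb}) that this is false for every $k\geq2$ and $n\geq3$, already on Ricci-flat manifolds.

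The proof in \cite{PanWoo} rests on the fact that the curvature of the horizontal distribution is constant along the fibres. For $k\geq2$ this curvature takes values in a Lie algebra of Killing vector fields of the fibre, in general non-abelian, and its inner products vary along the fibre. We first show, by extending the final computation of \cite{PanWoo}, that a power of the dilation must be an algebraic function of exponential polynomials along the orbits of these Killing fields. We then continue this function into the complex domain and examine its movable singularities, in the manner of Kowalevski and Painlev\'e. The horizontal and the vertical Einstein equations require incompatible leading exponents, so there are no such singularities, and this forces the function to be an exponential.

Section 1 describes the local form of the metric and its Ricci tensor. The main theorem is proved in Section 2, and the non-umbilical examples are constructed in Section 3. The Appendix contains the fact from complex analysis which is used in Section 2.

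\section{Umbilical foliations which produce harmonic morphisms}

All manifolds are connected. Let $\V$ be a foliation of dimension $k\geq1$ and codimension $n\geq1$ on $(M^m,g)$, and let $\H=\V^\perp$. We write $B^\V$ and $B^\H$ for the (symmetric) second fundamental forms. The foliation is \emph{umbilical} if $B^\V(U,W)=\frac1k\,g(U,W)\trace B^\V$ for all vertical $U,W$.

If $\V$ is tangent to the fibres of a horizontally conformal submersion $\varphi$ with dilation $\lambda$, then
\begin{equation}\label{e:trH}
\trace B^\H=n\,\V(\grad\log\lambda)\,,
\end{equation}
and $\V$ is Riemannian if and only if this vanishes. By \cite{BaiEel} (see \cite{BaiWoo}), $\varphi$ is a harmonic morphism if and only if
\begin{equation}\label{e:BE}
\trace B^\V=-(n-2)\,\H(\grad\log\lambda)\,.
\end{equation}
If $(M,g)$ is real-analytic, $\V$ produces harmonic morphisms and $n\neq2$, then $\V$, the harmonic morphisms which it produces, and their codomains are real-analytic \cite[Proposition 1.4]{PanWoo}. Einstein manifolds of dimension at least three are real-analytic \cite[Theorem 5.26]{Bes}.

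For the rest of this section, $(M,g)$ is real-analytic, $m\geq3$, $n\neq2$, and $\V$ is an umbilical foliation which produces harmonic morphisms. We put
\begin{equation}\label{e:defs}
u=\frac{m-2}{k}\,\log\lambda\,,\qquad f=e^{-2u}\,,\qquad \nu=\frac{k(n-2)}{m-2}\,.
\end{equation}
Note that $1/\nu=1/k+1/(n-2)$. As usual, a function is \emph{basic} if it is constant along the leaves, and a vector field is basic if it is a horizontal lift.

\begin{lem}\label{lem:form}
Each point of $M$ has a neighbourhood which can be identified analytically with a product of balls $N\times F$, such that the projection is a harmonic morphism onto $(N,h)$ produced by $\V$, and the following hold.

{\rm (a)} $g=\lambda^{-2}(h+e^{2u}\gamma)$, where $h$ is regarded as a metric on $\H$, and $\gamma$ is a fixed metric on $F$, regarded as a metric on $\V$.

{\rm (b)} There are a Lie algebra $\g$ of Killing vector fields of $(F,\gamma)$ and an analytic $\g$-valued one-form $A$ on $N$ such that the horizontal lift of any $X\in TN$ is $X-A(X)$. The horizontal lifts of the rays from the centre of $N$ have constant $F$-component.

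{\rm (c)} Locally on $N$, each $K\in\g$, regarded as a vector field on $N\times F$, is a linear combination, with basic analytic coefficients, of basic vector fields and their iterated brackets.
\end{lem}

\begin{proof}
Define $\gamma=\lambda^{-2(n-2)/k}g|_\V$. For basic $X$ and vertical $U,W$, umbilicity and \eqref{e:BE} give
\[
(\Lie_Xg)(U,W)=-2g\bigl(B^\V(U,W),X\bigr)=\tfrac{2(n-2)}{k}\,X(\log\lambda)\,g(U,W)\,.
\]
Hence horizontal transport preserves $\gamma$. Take a small coordinate ball $N$ in the codomain and a small ball $F$ in the fibre over its centre, and trivialise by transporting $F$ horizontally along the rays of $N$. Then $\gamma$ does not depend on $x\in N$, which gives (a).

A vector field on $N$ now has two lifts which preserve $\gamma$, the product lift and the horizontal lift. Their difference defines an analytic one-form $A$ with values in the finite-dimensional Lie algebra of Killing fields of $F$. Regard $A$ as a connection on a trivial principal bundle over $N$, and let $\g$ be its holonomy algebra. The trivialising section is obtained by parallel transport, so it lies in a single holonomy bundle. Therefore $A$ takes values in $\g$, and $\g$ is the holonomy algebra at every point of the section. For an analytic connection, the holonomy algebra is spanned at each point by the values of the curvature and its iterated covariant derivatives \cite[Chapter II, \S10]{KobNom}. These are combinations of basic vector fields and their iterated brackets, and (c) follows.
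\end{proof}

Let $(X_i)$ be a basic $h$-orthonormal frame of $\H$ and let $(U_a)$ be a $\gamma$-orthonormal frame on $F$. Indices $i,j,l$ are horizontal, indices $a,b$ are vertical, and repeated indices are summed. Norms are taken with respect to $h$ and $\gamma$, and $\nabla$ is the Levi-Civita connection of $h$. The curvature $\Om(X,Y)=-\V[X,Y]$ is a $\g$-valued two-form on $N$. Its covariant derivative is given, for basic $X,Y,Z$, by
\[
(D_X\Om)(Y,Z)=[X,\Om(Y,Z)]-\Om(\nabla_XY,Z)-\Om(Y,\nabla_XZ)\,.
\]
We put $\Om_{ij}=\Om(X_i,X_j)$ and $J_i=(D_{X_j}\Om)(X_i,X_j)$. On each fibre these are elements of $\g$. We denote their components by $\Om_{ija}$ and $J_{ia}$, and set
\[
Q_{ij}=\Om_{ila}\Om_{jla}\,,\qquad P_{ab}=\Om_{ija}\Om_{ijb}\,,\qquad|\Om|^2=\Om_{ija}\Om_{ija}\,.
\]
For a function $\psi$ we write $\psi_i=X_i(\psi)$, $\psi_a=U_a(\psi)$, $\psi_{ia}=U_a(\psi_i)$ and $\psi_{ij}=X_j(\psi_i)-(\nabla_{X_j}X_i)(\psi)$, and $\psi_{ab}$ denotes the $\gamma$-Hessian of $\psi$ along the fibres. Then
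\begin{equation}\label{e:comm}
\psi_{ij}-\psi_{ji}=\Om_{ij}(\psi)\,.
\end{equation}
If $Z=Z_iX_i$ is basic and $Z_{ij}=h(\nabla_{X_j}Z,X_i)$, then taking a divergence shows that
\begin{equation}\label{e:div}
i_Z\Om=0\quad\Longrightarrow\quad Z_iJ_i=-\tfrac12\,(Z_{ij}-Z_{ji})\,\Om_{ij}\,.
\end{equation}

We use the sign $\equiv$ between two horizontal, or two vertical, symmetric tensors to mean that their trace-free parts agree. For $k=1$ the following formulae are contained in \cite[Lemma 2.4]{PanWoo}.

\begin{lem}\label{lem:Ricci}
Let $R_{ij}$ and $S_{ab}$ be the Ricci tensors of $(N,h)$ and $(F,\gamma)$. The Ricci tensor of $(M,g)$ satisfies
\begin{align}
\Ric(X_i,X_j)&\equiv R_{ij}-\tfrac12e^{2u}Q_{ij}-\nu\,u_iu_j\,,\label{e:RicH}\\
\Ric(X_i,U_a)&=u_{ia}-\nu\,u_iu_a+\tfrac12e^{2u}(J_{ia}+2\,\Om_{ija}u_j)\,,\label{e:RicM}\\
\Ric(U_a,U_b)&\equiv S_{ab}+\tfrac14e^{4u}P_{ab}+2u_{ab}-(2+\nu)\,u_au_b\,.\label{e:RicV}
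\end{align}
\end{lem}

\begin{proof}
The projection is a Riemannian submersion for $\hat g=h+e^{2u}\gamma$, and the Koszul formula gives
\begin{gather*}
\hat\nabla_{X_i}X_j=\nabla_{X_i}X_j-\tfrac12\Om_{ij}\,,\qquad
\hat\nabla_{U_a}X_i=u_iU_a+\tfrac12e^{2u}\Om_{ija}X_j\,,\\
\H(\hat\nabla_{U_a}U_b)=-e^{2u}\delta_{ab}\,u_iX_i\,.
\end{gather*}
Write $u_{(ij)}=\frac12(u_{ij}+u_{ji})$. O'Neill's formulae \cite[9.36]{Bes} become
\begin{align*}
\widehat{\Ric}(X_i,X_j)&=R_{ij}-\tfrac12e^{2u}Q_{ij}-k\,(u_{(ij)}+u_iu_j)\,,\\
\widehat{\Ric}(X_i,U_a)&=\tfrac12e^{2u}(J_{ia}+3\,\Om_{ija}u_j)-(k-1)\bigl(u_{ia}-\tfrac12e^{2u}\Om_{ija}u_j\bigr)\,,\\
\widehat{\Ric}(U_a,U_b)&\equiv S_{ab}-(k-2)(u_{ab}-u_au_b)+\tfrac14e^{4u}P_{ab}\,.
\end{align*}
In the second line, the two terms are the traces over $\H$ and over $\V$, the latter coming from the Codazzi equation of the fibres. Also
\begin{gather*}
\hat\nabla\dif u(X_i,X_j)=u_{(ij)}\,,\qquad \hat\nabla\dif u(U_a,U_b)\equiv u_{ab}-2u_au_b\,,\\
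\hat\nabla\dif u(X_i,U_a)=u_{ia}-u_iu_a-\tfrac12e^{2u}\Om_{ija}u_j\,.
\end{gather*}
Now $g=\lambda^{-2}\hat g$, where $(m-2)\log\lambda=ku$, and $k^2/(m-2)=k-\nu$. So, by \cite[1.159]{Bes}, $\Ric$ differs from $\widehat{\Ric}+k\,\hat\nabla\dif u+(k-\nu)\,\dif u\otimes\dif u$ by a multiple of $\hat g$. Substitution gives the result.
\end{proof}

\begin{defn}
The Ricci tensor is \emph{adapted} to a foliation $\V$ if there are functions $c_\H$ and $c_\V$ on $M$ such that $\Ric=c_\H\,g|_\H+c_\V\,g|_\V$.
\end{defn}

The Ricci tensor of an Einstein manifold is adapted to every foliation.

\begin{rem}\label{rem:Killing}
If $K\neq0$ and $\psi K$ are both Killing fields on a connected manifold, then $\dif\psi\odot K^\flat=0$, and so $\psi$ is constant.
\end{rem}

\section{The main theorem and its proof}

The theorem will be proved by contradiction. In the next four lemmas we work on $N\times F$, with the notation of Section 1, under the following assumption.

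\medskip
\noindent$(*)$\quad\emph{$n\geq3$, $(k,n)\neq(1,3)$, the Ricci tensor is adapted to $\V$, and neither $\dif u|_\H$ nor $\dif u|_\V$ has a zero.}
\medskip

Then $\nu>0$. Putting $I_i=J_i+2u_j\Om_{ij}$, we obtain from Lemma \ref{lem:Ricci}
\begin{gather}
\nu\,u_iu_j+\frac{1}{2f}\,Q_{ij}\equiv R_{ij}\,,\label{e:H}\\
u_{ia}=\nu\,u_iu_a-\frac{1}{2f}\,I_{ia}\,,\label{e:M}\\
f f_{ab}\equiv\frac{2-\nu}{4}\,f_af_b+\frac14\,P_{ab}+f^2S_{ab}\,.\label{e:V}
\end{gather}
By analyticity, an identity which holds on an open subset holds on all of $N\times F$. We begin by excluding two degenerate situations.

\begin{lem}\label{lem:basic}
The functions $u_i$ are not all basic.
\end{lem}

\begin{proof}
Suppose that they are. Then $I_i$ is a Killing field on each fibre, and \eqref{e:M} says that $I_i=-\nu u_iZ$, where $Z$ is the $\gamma$-gradient of $f$ along the fibres. So $Z$ is both a Killing field and a gradient, and is therefore parallel on each fibre. It follows that $Z(K(f))=Z(\gamma(K,Z))=0$ for every Killing field $K$.

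Take $K=\Om_{ij}$. Then $K(f)=-2f\,\Om_{ij}(u)$, and $\Om_{ij}(u)$ is basic by \eqref{e:comm}. Since $Z(f)\neq0$, we get $\Om_{ij}(u)=0$. Differentiating this horizontally, and using that the $u_l$ are basic, gives $J_i(u)=0$. Hence $0=I_i(u)=-\nu u_iZ(u)$ for all $i$, contrary to $(*)$.
\end{proof}

The next proof starts with a separation of variables of the kind familiar for conformally Einstein products (compare \cite{KuhRad}).

\begin{lem}\label{lem:sep}
The vector fields $I_i$ do not all vanish identically.
\end{lem}

\begin{proof}
Suppose that they do, and put $\rho=e^{-\nu u}$. Then \eqref{e:M} says that the $\rho_i$ are basic, and $I_i=0$ reads $\nu\rho J_i=2\rho_j\Om_{ij}$. By Remark \ref{rem:Killing}, $J_i=0$ and $\rho_j\Om_{ij}=0$. Now \eqref{e:div} and \eqref{e:comm} give $\Om_{ij}(\rho)\,\Om_{ij}=0$, and applying this vector field to $\rho$ we find $\Om_{ij}(\rho)=0$.

Thus $\dif\rho|_\H$ is a closed one-form on $N$, say $\dif v$, and $\rho-v$ is constant along horizontal curves. By Lemma \ref{lem:form},
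\[
\rho=v(x)+w(y)\qquad(x\in N,\ y\in F)\,,
\]
where $w$ is annihilated by $\g$. Neither $\dif v$ nor $\dif w$ has a zero. Let $E$ be the basic unit vector field in the direction of $\grad_hv$, so that $i_E\Om=0$. Equation \eqref{e:H} becomes
\begin{equation}\label{e:Hsep}
\frac{v_iv_j}{\nu\rho^2}+\frac{Q_{ij}}{2\rho^{2/\nu}}\equiv R_{ij}\,.
\end{equation}
Applying $T\mapsto\trace T-nT(E,E)$, we obtain $|\Om|^2(x,y)=\Phi_x(w(y))$, where
\[
\Phi_x(s)=(v(x)+s)^{\kappa}\bigl(c_0(x)+c_1(x)(v(x)+s)^2\bigr)\,,\qquad\kappa=\frac2\nu-2\,,
\]
for some functions $c_0>0$ and $c_1$ on $N$. In particular $\g\neq0$. As $\g$ annihilates $w$, we have $k\geq2$.

The functions $|\Om|^2(x,\cdot)$ lie in the finite-dimensional space spanned by the $\gamma(K,L)$ with $K,L\in\g$. So the $\Phi_x$ span a finite-dimensional space of functions on the interval $w(F)$. If $\kappa$ is not a non-negative integer, then $\Phi_x$ is analytic for $s>-v(x)$ and singular at $s=-v(x)$. In that case the $\Phi_x$ belonging to distinct values of $v(x)$ are linearly independent, which is impossible. Hence $2/k+2/(n-2)$ is an integer not less than $2$. With $k\geq2$, this leaves only $(k,n)=(2,3)$ and $(2,4)$.

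In both cases $\g$ is tangent to the level curves of $w$. By Remark \ref{rem:Killing} it is spanned by a single field $K$, so $\Om=\omega\otimes K$ for a two-form $\omega$ on $N$, and the $\Phi_x$ are all proportional.

If $n=3$ then $\kappa=1$, and $\Phi_x$ is a non-zero polynomial vanishing at $-v(x)$. Since $v$ takes infinitely many values, this is absurd.

If $n=4$ then, at any $x$, the restriction of $\omega$ to the three-dimensional space $E^\perp$ has a unit vector $E'$ in its kernel. Then $Q(E,E)=Q(E',E')=0$, and \eqref{e:Hsep} shows that $|\dif v|^2/(\nu\rho^2)=R(E,E)-R(E',E')$ is constant on the fibre over $x$. This contradicts $(*)$.
\end{proof}

For $p\in N\times F$, let $\mathcal M_p$ be the field of fractions of the ring of germs at $p$ of complex-valued real-analytic functions. The second half of the following proof is modelled on the end of the proof of the main theorem of \cite{PanWoo}.

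\begin{lem}\label{lem:alg}
Let $\K$ be a subfield of $\mathcal M_p$ which is closed under the derivations $U_a$ and contains all basic analytic functions and all the $\Om_{ija}$ and $J_{ia}$. Then $f$ is algebraic over $\K$.
\end{lem}

\begin{proof}
Suppose that $f$ is transcendental over $\K$. Let $\K'$ be the field of elements of $\mathcal M_p$ algebraic over $\K$. It is closed under the $U_a$, and $f$ is transcendental over it. Write $u_i=\beta E_i$, where $E=E_iX_i$ has unit length and $\beta>0$. A superscript $\circ$ will denote the trace-free part.

Let $\mathcal C$ be the cone of real trace-free symmetric $n\times n$ matrices of the form $c\,(\xi\otimes\xi)^\circ$, with $c\in\R$ and $\xi\in\R^n$. By the equality case of Okumura's inequality \cite{Oku}, $\mathcal C$ is the zero set of the polynomial
\[
\Psi(T)=(n-2)^2(\trace T^2)^3-n(n-1)(\trace T^3)^2
\]
on the real trace-free symmetric matrices. It contains no two-dimensional subspace. Indeed, if $\xi,\xi'$ are independent, then $\xi\otimes\xi-\xi'\otimes\xi'$ has three distinct eigenvalues, because $n\geq3$.

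By \eqref{e:H}, the polynomial $\tau\mapsto\Psi(R^\circ-\tau Q^\circ)$, whose coefficients lie in $\K$, has the root $1/(2f)$. So it vanishes identically. At each point near $p$, the span of $R^\circ$ and $Q^\circ$ therefore lies in $\mathcal C$. By \eqref{e:H} this span contains $(E\otimes E)^\circ$, and so
\begin{equation}\label{e:beta}
R^\circ=r\,(E\otimes E)^\circ\,,\qquad Q^\circ=-\mu\,(E\otimes E)^\circ\,,\qquad\nu\beta^2=r+\frac{\mu}{2f}
\end{equation}
for some analytic germs $r$ and $\mu$. Taking norms shows that $r$ is basic and $\mu\in\K'$. If $\mu$ were identically zero, \eqref{e:H} would make the $u_i$ basic, contrary to Lemma \ref{lem:basic}. So $\mu\neq0$ in $\K'$, and the second equation of \eqref{e:beta} gives $E_i\in\K'$.

As a rational function of $f$, the right-hand side of the third equation has a simple pole at $0$, so it is not a square in $\K'(f)$. Therefore
\begin{equation}\label{e:indep}
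1\text{ and }\beta\text{ are linearly independent over }\K'(f)\,.
\end{equation}

Put $L=E_iJ_i$. The component of \eqref{e:M} orthogonal to $E$ is
\[
2\beta\bigl(f\,U_a(E_i)+\Om_{ija}E_j\bigr)=E_iL_a-J_{ia}\,.
\]
By \eqref{e:indep} both sides vanish, and since $f\notin\K'$ the two terms in the bracket vanish separately. Thus $E$ is basic, $i_E\Om=0$ and $J_i=E_iL$. It follows that $Q=\mu(h-E\otimes E)$, so that $\mu\geq0$ and $|\Om|^2=(n-1)\mu$.

Let $\omega$ be the basic two-form which agrees with $E_{ij}-E_{ji}$ on $E^\perp$ and satisfies $i_E\omega=0$, and let $|\omega|^2=\omega_{ij}\omega_{ij}$. From \eqref{e:div} and \eqref{e:comm},
\begin{equation}\label{e:L}
L=-\tfrac12\,\omega_{ij}\Om_{ij}\,,\qquad\Om_{ij}(u)=\beta\,\omega_{ij}\,,\qquad L(u)=-\tfrac12\,\beta\,|\omega|^2\,.
\end{equation}
Since $I_i=E_iL$, Lemma \ref{lem:sep} shows that $L$, and hence $\omega$, is not identically zero.

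The component of \eqref{e:M} along $E$, evaluated on $L$, is
\[
L(\beta)=-\tfrac12\,\nu\beta^2|\omega|^2-\frac{|L|^2}{2f}\,.
\]
On the other hand, applying $L$ to the third equation of \eqref{e:beta} gives
\[
2\nu\beta\,L(\beta)=\frac{L(\mu)-\mu\beta|\omega|^2}{2f}\,.
\]
Eliminating $L(\beta)$, and using \eqref{e:beta} once more, we get
\[
L(\mu)=\beta\,\bigl\{(1-\nu)\mu|\omega|^2-2\nu|L|^2-2\nu r|\omega|^2f\bigr\}\,.
\]
By \eqref{e:indep} the expression in braces vanishes. As $f\notin\K'$, we conclude that
\begin{equation}\label{e:key}
(1-\nu)\,\mu\,|\omega|^2=2\nu\,|L|^2\,.
\end{equation}

Hence $\nu<1$, which means that $k=1$ or $n=3$. In either case $\Om$ is, at each point, the product of a two-form and a vertical vector; for $n=3$ this is because $i_E\Om=0$. By \eqref{e:L}, at a generic point the two-form may be taken to be $\omega$. So $|L|^2=\frac14|\omega|^2|\Om|^2=\frac14(n-1)\mu|\omega|^2$, and \eqref{e:key} becomes
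\[
\frac1k+\frac1{n-2}=\frac{n+1}{2}\,.
\]
The only solution with $n\geq3$ is $(k,n)=(1,3)$, which is excluded by $(*)$.
\end{proof}

So far we have not used \eqref{e:V}. It enters in the next lemma.

\begin{lem}\label{lem:const}
If $k\geq2$ then, for every $K\in\g$, the function $K(u)$ is constant on $N\times F$.
\end{lem}

\begin{proof}
Let $K\neq0$ and choose $p$ with $K_p\neq0$. Take analytic coordinates $(z,t)$ centred at $p$, where $z$ consists of coordinates on $N$ and $k-1$ coordinates on $F$, such that $K=\partial/\partial t$. The components of $\gamma$ are independent of $t$, and we choose the $U_a$ with the same property.

The map $L\mapsto[K,L]$ is an endomorphism of $\g$. So the components of a basis of $\g$ satisfy a linear system of differential equations in $t$ with constant coefficients. They therefore belong to the ring $\mathcal R$ of germs of finite sums
\[
\sum c(z)\,t^je^{\zeta t}\qquad(c\text{ analytic},\ j\in\mathbb Z_{\geq0},\ \zeta\in\Co)\,.
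\]
Lemma \ref{lem:alg} applies to the field of fractions of $\mathcal R$, so $f$ is algebraic over $\mathcal R$.

For a small polydisc $\Delta$ in the complexified $z$-space, all of $h$, $\gamma$, $X_i$, $U_a$ and $\Om$ extend holomorphically to $\Delta\times\Co$. The $\Om_{ij}$ remain Killing fields along the fibres. By Lemma \ref{lem:form}(c) we may assume that, on $\Delta\times\Co$, the field $\partial/\partial t$ is a holomorphic linear combination of the $X_i$ and their iterated brackets. Every analytic continuation of $f$ satisfies \eqref{e:V} and the following form of \eqref{e:H}:
\begin{equation}\label{e:Hf}
\tfrac14\nu f_if_j+\tfrac12fQ_{ij}\equiv f^2R_{ij}\,.
\end{equation}

Suppose that $K(u)$ is not constant. By Lemma \ref{lem:app} of the Appendix, there is a piece of hypersurface $\Sigma=\{s=0\}$ in $\Delta\times\Co$, with $s=t-t_1(z)$, near which some continuation of $f$ has a convergent expansion
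\begin{equation}\label{e:Puis}
f=s^\alpha\sum_{j\geq0}c_j(z)\,s^{j/q}\,,\qquad c_0\text{ nowhere zero}\,,
\end{equation}
where either $\alpha\neq0$, or $\alpha=0$ and a non-integral power of $s$ occurs.

We first show that
\begin{equation}\label{e:alpha}
\alpha=0\quad\text{or}\quad\alpha\geq2\,.
\end{equation}
If all the $X_i$ were tangent to $\Sigma$, then so would be their brackets, and hence $\partial/\partial t$; but $\partial s/\partial t=1$. Since the null vectors span $\Co^n$, there is therefore an $h$-null combination $Y$ of the $X_i$, with constant coefficients, such that $Y(s)$ does not vanish identically on $\Sigma$. By \eqref{e:Hf},
\[
\tfrac14\nu\,Y(f)^2=-\tfrac12f\,Q(Y,Y)+f^2R(Y,Y)\,.
\]
If $\alpha\neq0$, the left-hand side has order exactly $2\alpha-2$ in $s$. The two terms on the right have orders at least $\alpha$ and $2\alpha$. Hence $\alpha\leq2\alpha-2$, proving \eqref{e:alpha}.

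Next we use \eqref{e:V}. As $k\geq2$, the $\gamma$-null vectors span the complexified vertical space. So through any point of $\Sigma$ there is a null geodesic $\Gamma(\tau)$ of the complexified fibre which meets $\Sigma$ transversally at $\tau=0$. Each $\gamma(\Om_{ij},\dot\Gamma)$ is constant, because $\Om_{ij}$ is Killing. Thus $C=P(\dot\Gamma,\dot\Gamma)$ is constant. The function $\eta=f\circ\Gamma$ has an expansion in powers of $\tau^{1/q}$ with leading exponent $\alpha$, and it satisfies
\begin{equation}\label{e:ode}
\eta\,\ddot\eta=\tfrac14(2-\nu)\,\dot\eta^2+\tfrac14C+S(\dot\Gamma,\dot\Gamma)\,\eta^2\,,
\end{equation}
where $S(\dot\Gamma,\dot\Gamma)$ is holomorphic in $\tau$.

Suppose that $\alpha\geq2$. Letting $\tau\to0$ in \eqref{e:ode} gives $C=0$. Comparing the coefficients of $\tau^{2\alpha-2}$ then gives $\alpha(\alpha-1)=\frac14(2-\nu)\alpha^2$. Thus $\alpha=4/(2+\nu)<2$, a contradiction.

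So $\alpha=0$. Let $\varepsilon>0$ be the least non-integral exponent occurring in \eqref{e:Puis}, and start $\Gamma$ at a point where its coefficient is not zero. Then $\eta=\eta_0+\tau^\varepsilon\eta_1$, where $\eta_0$ is holomorphic, $\eta_1$ is a power series in $\tau^{1/q}$, and $\eta_0(0)\eta_1(0)\neq0$. The coefficient of $\tau^{\varepsilon-2}$ on the left of \eqref{e:ode} is $\varepsilon(\varepsilon-1)\eta_0(0)\eta_1(0)\neq0$. On the right, every non-integral exponent is at least $\min\{\varepsilon-1,2\varepsilon-2\}>\varepsilon-2$. This contradiction proves the lemma.
\end{proof}

Here is the main result.

\begin{thm}\label{thm:main}
Let $(M,g)$ be a real-analytic Riemannian manifold. Let $\V$ be an umbilical foliation on $M$, of dimension $k$ and codimension $n$, which produces harmonic morphisms, where $(k,n)\neq(1,1),(1,3)$. Suppose that the Ricci tensor is adapted to $\V$. Then \emph{either}

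{\rm (i)} $\V$ is a Riemannian foliation, \emph{or}

{\rm (ii)} $\V$ has totally geodesic leaves.

\noindent In particular, this holds for every umbilical foliation which produces harmonic morphisms on an Einstein manifold of dimension at least $5$.
\end{thm}

The critical set of a non-constant harmonic morphism is closed and polar, so the regular set is connected (see \cite{Fug}, \cite{BaiWoo}). In view of \eqref{e:trH} and \eqref{e:BE}, the theorem has the following consequence.

\begin{cor}
Let $\varphi:(M^m,g)\to(N^n,h)$ be a non-constant harmonic morphism from an Einstein manifold, where $m\geq5$, $m>n$ and $n\neq2$. If the fibres of $\varphi$ are umbilical at regular points, then the gradient of its dilation is either horizontal at all regular points or vertical at all regular points.
\end{cor}

\begin{rem}
1) Let $k=1$ and $n\geq4$. In case (i), $\V$ is locally generated by Killing fields \cite{Bry}. If (i) fails, then $\H=\ker\dif\lambda$ on a dense open set, so $\H$ is integrable and its leaves are umbilical. This is the main theorem of \cite{PanWoo}, obtained here without any condition on the vertical eigenvalue of the Ricci tensor.

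2) For $n\neq2$, Lemma \ref{lem:form} gives a normal form for each type. In case (i), $\lambda$ is a function on $N$. In case (ii), $\lambda$ is a $\g$-invariant function on $F$. In particular, if $\H$ is bracket-generating then (i) holds.

3) The Hopf polynomial map $\R^8\setminus\{0\}\to\R^5$ satisfies (i) but not (ii). The projection $\Co^{r+1}\setminus\{0\}\to\Co P^r$ satisfies (ii) but not (i). Its horizontal distribution is not integrable, so the integrability noted in 1) is special to $k=1$.

4) The two exceptions are needed. For $(k,n)=(1,1)$ take the level curves of $x^2-y^2$ in the punctured plane. For $(k,n)=(1,3)$ take the third type of \cite{Pan-4to3}, \cite{PanWoo-exm}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $n=2$, the leaves are minimal by \eqref{e:BE}. Being umbilical, they are totally geodesic.

Let $n\neq2$, and suppose that both (i) and (ii) fail. Then neither of the analytic vector fields $\trace B^\H$ and $\trace B^\V$ vanishes identically, so there is a point where both are non-zero. By \eqref{e:trH} and \eqref{e:BE}, this point has a neighbourhood $N\times F$, as in Lemma \ref{lem:form}, on which neither $\dif u|_\H$ nor $\dif u|_\V$ has a zero. We distinguish three cases.

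\smallskip
\emph{Case 1: $n=1$.} Then $k\geq2$, $\nu<0$, $\Om=0$ and $A=0$. By \eqref{e:RicM}, $\rho=e^{-\nu u}$ has the form $v(x)+w(y)$, and then \eqref{e:RicV} gives
\[
\rho^2S_{ab}-\frac{2\rho}{\nu}\,w_{ab}+\frac{\nu-2}{\nu^2}\,w_aw_b\equiv0\,.
\]
With $y$ fixed, $\rho$ takes an interval of values. Hence $w_aw_b\equiv0$. As $k\geq2$, this gives $\dif w=0$, a contradiction.

\smallskip
\emph{Case 2: $n\geq4$ and $k=1$.} Assumption $(*)$ holds. The Killing fields of $F$ are the constant multiples of $U_1$, so the $\Om_{ija}$ and $J_{ia}$ are basic. Apply Lemma \ref{lem:alg} to the field generated by the basic analytic functions. It shows that $f$ is a root of a non-zero polynomial with basic coefficients. So $f$ is constant on a generic fibre, contrary to $(*)$.

\smallskip
\emph{Case 3: $n\geq3$ and $k\geq2$.} Again $(*)$ holds. By Lemma \ref{lem:const}, there is a linear form $\chi$ on $\g$ with $K(u)=\chi(K)$ for all $K\in\g$. Clearly $\chi$ vanishes on $[\g,\g]$. By Lemma \ref{lem:form}(b), $[K,X_i]$ belongs to $[\g,\g]$ on each fibre. Hence
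\[
K(u_i)=X_i(K(u))+[K,X_i](u)=0\qquad(K\in\g)\,.
\]
Evaluating \eqref{e:M} on $K$ now gives
\begin{equation}\label{e:IK}
\gamma(I_i,K)=2\nu f\,u_i\,\chi(K)\,.
\end{equation}

Restrict to an open set on which the distribution spanned by $\g$ has constant rank. Let $Z$ be the orthogonal projection onto this distribution of the $\gamma$-gradient of $u$, so that $\gamma(Z,K)=\chi(K)$ for all $K\in\g$. The distribution, $\gamma$ and $\dif u|_\V$ are all $\g$-invariant, and hence so is $|Z|^2$. Since $I_i$ takes values in the distribution, \eqref{e:IK} says that $I_i=2\nu f\,u_iZ$. Applying this to $u$, we obtain
\[
\chi(J_i)+2u_j\,\chi(\Om_{ij})=2\nu f\,u_i\,|Z|^2\,.
\]
The left-hand side, $u_i$ and $|Z|^2$ are annihilated by every $K\in\g$, whereas $K(f)=-2\chi(K)f$. So $\chi(K)\,|Z|^2=0$ for all $K\in\g$. As $\chi(K)=\gamma(Z,K)$, this forces $Z=0$. Therefore $I_i=0$ for all $i$, which contradicts Lemma \ref{lem:sep}.
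\end{proof}

\section{Harmonic morphisms with non-umbilical fibres}

A conformal foliation is \emph{homothetic} if the one-form $(\trace B^\H)^\flat$ is closed (see \cite[Remark 1.3]{PanWoo}). Equivalently, each local dilation is locally the product of a basic function and a function which is constant along horizontal curves. For $n\neq2$, the foliations of types 1 and 2 are homothetic.

Without umbilicity, the conclusion of Theorem \ref{thm:main} fails for a simple reason. Let $n\geq3$, and follow the radial projection $\R^{n+2}\setminus\{0\}\to S^{n+1}$ by the harmonic morphism locally defined by a Killing field of non-constant length. The composite is of neither type. However, its fibres still form a homothetic foliation. We now show that this weaker property can fail too.

\begin{thm}\label{thm:nonumb}
For all $k\geq2$ and $n\geq3$ there is a Ricci-flat Riemannian manifold of dimension $n+k$ which carries a $k$-dimensional foliation that produces harmonic morphisms and is not homothetic.
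\end{thm}

The leaves will be orbits of a group of homotheties; harmonic morphisms arising from conformal actions were studied in \cite{Pan-conf}. The exponents below are suggested by the exceptional Bianchi models of type $\mathrm{VI}_{-1/9}$ in relativity \cite{EllMac}.

We use the following theorem of N.~Koiso \cite{Koi} (see \cite[Theorem 2.1]{AmmMor}). Let $g_0$ be an analytic metric and $W$ an analytic symmetric two-tensor on a manifold, such that
\begin{equation}\label{e:constraints}
\operatorname{div}W=\dif\trace W\,,\qquad\operatorname{scal}(g_0)=(\trace W)^2-|W|^2\,.
\end{equation}
Then there is a unique analytic germ, along $\{s=0\}$, of a Ricci-flat metric of the form $\dif s^2+g_s$ with $g_s=g_0+2sW+O(s^2)$.

\begin{proof}[Proof of Theorem \ref{thm:nonumb}]
It is enough to treat $k=2$, since we may then multiply both the manifold and the leaves by $\R^{k-2}$.

On $(0,\infty)\times\R^n$, with coordinates $(r,x_1,\ldots,x_{n-1},y)$, put
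\[
g_0=\dif r^2+r^2\sum_{j=1}^{n-1}\dif x_j^2+r^{2-2n}\dif y^2\,,\qquad W=\tau\,(\dif r\otimes\dif x_1+\dif x_1\otimes\dif r)\,,
\]
where $2\tau^2=n(n-1)$. A metric $\dif r^2+\sum r^{2p_j}\dif x_j^2$ with $\sum p_j=0$ has scalar curvature $-r^{-2}\sum p_j^2$. Hence
\[
\operatorname{scal}(g_0)=-n(n-1)\,r^{-2}=-|W|^2\,,\qquad\trace W=0\,.
\]
Also $g_0$ is diagonal with determinant $1$, and $W$ has zero diagonal. So $(\operatorname{div}W)_i=\partial_jW^j_{\ i}$. This vanishes, because the only non-zero mixed components are $W^r_{\ x_1}=\tau$ and $W^{x_1}_{\ r}=\tau r^{-2}$. Thus \eqref{e:constraints} holds. Let $g=\dif s^2+g_s$ be the resulting Ricci-flat metric, in dimension $n+2$.

By uniqueness, $g$ is invariant under translations of the $x_j$ and of $y$, and under $y\mapsto-y$. For $c>0$, the map $(r,x,y)\mapsto(cr,x,c^ny)$ multiplies $g_0$ by $c^2$ and $W$ by $c$. So, again by uniqueness, $(s,r,x,y)\mapsto(cs,cr,x,c^ny)$ multiplies $g$ by $c^2$. It follows that $g=g'+\ell^2\dif y^2$, where the metric $g'$ and the positive function $\ell$ involve only $(s,r,x)$, and that $V=s\,\partial_s+r\,\partial_r$ satisfies
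\[
\Lie_Vg'=2g'\,,\qquad V(\ell)=(1-n)\,\ell\,.
\]

Let $\V$ be spanned by the commuting orthogonal fields $V$ and $\partial_y$. Its leaves are the fibres of $\varphi=(s/r,x_1,\ldots,x_{n-1})$. Both fields preserve $\H$, so they commute with basic vector fields. Define $\lambda$ by $\lambda^{n-2}=\ell\,|V|_g$. Then $V(\lambda)=-\lambda$ and $\partial_y\lambda=0$. Thus $\lambda^2g|_\H$ is basic, and $\varphi$ is horizontally conformal with dilation $\lambda$ for a suitable metric on its image. For basic $X$,
\[
g(\trace B^\V,X)=-X\bigl(\log(\ell\,|V|_g)\bigr)=-(n-2)\,X(\log\lambda)\,.
\]
By \eqref{e:BE}, $\varphi$ is a harmonic morphism.

Finally, \eqref{e:trH} gives $(\trace B^\H)^\flat=-n\theta$, where $\theta=V^\flat/|V|_g^2$. The function $\theta(\partial_s)$ is independent of $x_1$, and $\theta(\partial_{x_1})=2\tau s/r+O(s^2)$. Hence $\dif\theta(\partial_s,\partial_{x_1})=2\tau/r\neq0$ along $\{s=0\}$, and $\V$ is not homothetic.
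\end{proof}

\appendix

\section{Algebraic functions of exponential polynomials}

The following lemma is in the spirit of J.F.~Ritt's work \cite{Rit} on algebraic combinations of exponentials. We need a version with parameters, so we give a proof.

\begin{lem}\label{lem:app}
Let $\Delta$ be a polydisc, and let $\mathcal R$ be the ring of finite sums $\sum c(z)\,t^je^{\zeta t}$ on $\Delta\times\Co$, with $c$ holomorphic on $\Delta$, $j\in\mathbb Z_{\geq0}$ and $\zeta\in\Co$. Let $f$ be holomorphic and nowhere zero on $\Delta\times\{|t|<\delta\}$, and algebraic over $\mathcal R$. Then \emph{either}

{\rm (i)} $\partial_t\log f$ is constant, \emph{or}

{\rm (ii)} near a piece of hypersurface $\{s=0\}$ in $\Delta\times\Co$, where $s=t-t_1(z)$, some analytic continuation of $f$ has a convergent expansion
\[
f=s^\alpha\sum_{j\geq0}c_j(z)\,s^{j/q}\qquad(q\in\mathbb Z_{>0},\ q\alpha\in\mathbb Z)\,,
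\]
with the $c_j$ holomorphic and $c_0$ nowhere zero, in which $\alpha\neq0$ or a non-integral power of $s$ occurs.
\end{lem}

\begin{proof}
Let $\sum_{j=0}^la_jf^j=0$, with $a_j\in\mathcal R$, be the minimal equation of $f$, cleared of denominators. Then $a_0$, $a_l$ and the discriminant are not identically zero. Let $\Sigma_0\subseteq\Delta\times\Co$ be the zero set of their product. Off $\Sigma_0$, the function $f$ can be continued along every path, and its continuations have no zeros.

The singular set of the hypersurface $\Sigma_0$ projects to a null set in $\Delta$. Apply Sard's theorem to the projection of the regular part. We find that, for almost every $z$, the line $\{z\}\times\Co$ meets $\Sigma_0$ only at regular points, and does so transversally. Call such $z$ good.

Near such an intersection point, $\Sigma_0=\{s=0\}$ with $s=t-t_1(z)$. The monodromy about $\Sigma_0$ has finite order, so each branch of $f$ is a holomorphic function of $(z,s^{1/q})$ for $s\neq0$, for some $q$. Each of $a_0$ and $a_l$ is a power of $s$ times a unit, so both $f$ and $1/f$ are bounded by a power of $1/|s|$. Hence the branch is a power of $s^{1/q}$ times a unit, that is, it has an expansion of the form displayed in (ii).

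Suppose that (ii) does not hold. Then at all these points every branch is holomorphic and non-zero. By the monodromy theorem, for good $z$ the function $f(z,\cdot)$ extends to an entire function without zeros. Now $a_lf$ satisfies a monic equation with coefficients in $\mathcal R$, so it is of exponential type in $t$. It has the same zeros as $a_l(z,\cdot)$, with multiplicities. By Hadamard's factorisation theorem,
\[
f(z,t)=f(z,0)\,e^{\zeta(z)t}
\]
for some $\zeta(z)\in\Co$.

Substitute this into the minimal equation. Since $a_0(z,\cdot)$ is not identically zero, the linear independence of exponentials over the polynomials gives $j\,\zeta(z)=\zeta'-\zeta''$, for some $1\leq j\leq l$ and some exponents $\zeta',\zeta''$ occurring in $a_0,\ldots,a_l$. So the continuous function $\partial_t\log f$ takes only finitely many values on a dense subset of its connected domain, and (i) holds.
\end{proof}

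\end{document}
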